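\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremSN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Lr}{\mathcal{L}_{r,2}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[A short proof of the Cagliero--Rojas formula]{Minimal faithful representations of free 2-step nilpotent Lie algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
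Let $\Lr$ be the free $2$-step nilpotent Lie algebra of rank $r$ over a field of characteristic zero. Cagliero and Rojas proved that the least dimension of a faithful representation of $\Lr$ is $\lceil\sqrt{2r(r-1)}\,\rceil+2$ for $r\ge4$, and $2r-1$ for $r=2,3$. We give a short proof of this formula. The lower bound is obtained for all $r$ at once by looking at a single submodule, and the upper bound is a dimension count.
\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows $\K$ is a field of characteristic zero, and Lie algebras and their representations have finite dimension.

By Ado's Theorem, every Lie algebra $\mathfrak g$ over $\K$ embeds in $\mathfrak{gl}(n,\K)$ for some $n$. The least such $n$ is denoted by $\mu(\mathfrak g)$. This invariant is related to the existence of left-invariant affine structures on Lie groups, and its exact value is rarely known. Among nilpotent Lie algebras, it has been computed for the abelian ones \cite{S}, for Heisenberg and current Heisenberg algebras \cite{Bu,CR1}, and in dimension at most $6$ \cite{Ro}. For the free $2$-step nilpotent Lie algebra $\Lr=\K^r\oplus\bigwedge^2\K^r$ it was found by Cagliero and Rojas. The purpose of this paper is to give a simpler proof of their result.

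\begin{theoremSN}[Cagliero and Rojas \cite{CR3}]
For every $r\ge2$,
\[
\mu(\Lr)=\min\Big\{\,2r-1,\ \Big\lceil\sqrt{2r(r-1)}\Big\rceil+2\,\Big\}.
\]
Equivalently,
\[
\mu(\Lr)=
\begin{cases}
\big\lceil\sqrt{2r(r-1)}\,\big\rceil+2, & \text{if $r\ge4$;}\\[1mm]
2r-1, & \text{if $r=2,3,4,5$.}
\end{cases}
\]
\end{theoremSN}

The two forms agree because, for $r\ge2$, the inequality $2r(r-1)\le(2r-3)^2$ holds exactly when $r\ge4$, and the two terms of the minimum are equal for $r=4,5$.

\subsection{The proof and its relation to earlier work}
The only earlier proof known to us is the one in \cite{CR3}.

There, the lower bound rests on a decomposition theorem for chains of spaces of operators \cite[Theorem 2.3]{CR2}. It splits into a main case and a degenerate case, and the degenerate case gives the bound $2r-2$. This is too weak for $r=4,5$, which require an elimination argument with explicit matrices. The ranks $r=2,3$ are taken from \cite{Bu,Ro}.

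We keep from \cite{CR2,CR3} the choice of a generic vector and a similar division into two cases. In place of the decomposition we use one submodule, the common kernel of the central elements that kill the generic vector. In the degenerate case this submodule gives the sharp bound $2r-1$ directly, so no rank needs separate treatment.

For the upper bound we use the same block triangular representations as \cite{CR3}, with diagonal blocks of sizes $a,2,b$. Faithful ones with $a=b=r-1$ had appeared in \cite{CGS}. In \cite{CR3}, faithfulness for the optimal $a,b$ is obtained by constructing special bases of the space of $a\times b$ matrices, through an induction on $ab$ with four cases, and then deforming them. We replace all of this by one observation. A central element of $\Lr$ is a skew-symmetric matrix, and killing a given one of rank $s$ imposes at least as many conditions on the representation as there are parameters for skew-symmetric matrices of rank $s$. Counting dimensions on an incidence variety is a standard method; see \cite{BGH} for another application to skew-symmetric forms. Like the original argument, ours proves existence and does not give a closed formula for the matrices.

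Beyond linear algebra, we use only Engel's Theorem, the weight decomposition for nilpotent Lie algebras, and the elementary properties of the dimension of algebraic varieties.

\medskip

Notation and standard facts are collected in \S\ref{sec.prelim}. The lower bound is Theorem \ref{thm.lower} in \S\ref{sec.lower}. The two upper bounds are Proposition \ref{prop.easy} and Corollary \ref{cor.upper} in \S\ref{sec.upper}.

\section{Preliminaries}\label{sec.prelim}

Fix $r\ge2$ and write
\[
\n=\Lr,\qquad \z=\textstyle\bigwedge^2\K^r,\qquad N=\dim\z=\binom r2,
\]
so that $\sqrt{2r(r-1)}=2\sqrt N$. The bracket is $[X,Y]=X\wedge Y$ for $X,Y\in\K^r$, and $\z=[\n,\n]$ is the center. Hence, for $X,Y\in\n$,
\begin{equation}\label{eq.commute}
[X,Y]=0\iff\text{$X$ and $Y$ are linearly dependent modulo $\z$.}
\end{equation}
In particular, every non-zero ideal meets $\z$ non-trivially. Thus a representation of $\n$ is faithful as soon as it is injective on $\z$.

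A \emph{nilrepresentation} is a representation by nilpotent operators. The following reduction is well known (see \cite[Theorem 2.4]{CR1}).

\begin{lemma}\label{lem.nil}
If $\K$ is algebraically closed and $\n$ has a faithful representation $\pi$ on $V$, then it has a faithful nilrepresentation on $V$.
\end{lemma}

\begin{proof}
By the weight decomposition \cite[Chapter II]{J}, $V$ is a direct sum of submodules $V_\lambda$, where each $\lambda$ is a linear form on $\n$ vanishing on $[\n,\n]$ and $\pi(X)-\lambda(X)$ is nilpotent on $V_\lambda$ for all $X\in\n$. Let $X$ act on $V_\lambda$ by $\pi(X)-\lambda(X)$. This nilrepresentation agrees with $\pi$ on $\z$, so it is faithful.
\end{proof}

For a subspace $\mathfrak a\subset\End(V)$ and $v\in V$, put $\mathfrak a_v=\{T\in\mathfrak a:Tv=0\}$. The next lemma goes back to Flanders \cite{F}, and it is also the starting point of \cite[\S2]{CR2}.

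\begin{lemma}\label{lem.generic}
The vectors $v$ for which $\dim\mathfrak av$ is maximal form a non-empty Zariski open subset of $V$. Each of them satisfies $\mathfrak a_vV\subset\mathfrak av$.
\end{lemma}

\begin{proof}
Maximality is expressed by the non-vanishing of some minor, so it is an open condition. Let $T_1v,\dots,T_kv$ be a basis of $\mathfrak av$, with $T_i\in\mathfrak a$, and suppose that $Tu\notin\mathfrak av$ for some $T\in\mathfrak a_v$ and $u\in V$. The vectors
\[
T_1(v+tu),\ \dots,\ T_k(v+tu),\ Tu
\]
are linearly independent for $t=0$, hence also for some $t\ne0$. As $Tu=t^{-1}T(v+tu)$, we get $\dim\mathfrak a(v+tu)>k$, so $\dim\mathfrak av$ is not maximal.
\end{proof}

Finally we recall the block representations of \cite{CR3}. Let $M_{a,b}$ be the space of $a\times b$ matrices. Given $A\in M_{a,pr}$ and $B\in M_{pr,b}$, cut them into consecutive blocks $A_1,\dots,A_r\in M_{a,p}$ and $B_1,\dots,B_r\in M_{p,b}$. On the canonical basis of $\K^r$ define
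\[
\pi_{A,B}(e_i)=
\begin{pmatrix}0&A_i&0\\0&0&B_i\\0&0&0\end{pmatrix}
\in\mathfrak{gl}(a+p+b,\K).
\]
Any product of three of these matrices is zero, so $\pi_{A,B}$ extends to a representation of $\n$. We say that it is of \emph{type $(a,p,b)$}.

If $C=(c_{ij})$ is a skew-symmetric $r\times r$ matrix, the image of the central element $\sum_{i<j}c_{ij}\,e_i\wedge e_j$ vanishes outside the upper right block, and that block is
\[
\sum_{i<j}c_{ij}(A_iB_j-A_jB_i)=\sum_{i,j}c_{ij}A_iB_j=A\,(C\otimes I_p)\,B .
\]
Here $C\otimes I_p$ is the matrix with blocks $c_{ij}I_p$, whose rank is $p\rk C$. Therefore
\begin{equation}\label{eq.criterion}
\pi_{A,B}\text{ is faithful}\iff
A(C\otimes I_p)B\ne0\text{ for all skew-symmetric }C\ne0 .
\end{equation}

\section{The lower bound for \texorpdfstring{$\mu(\Lr)$}{mu(L(r,2))}}\label{sec.lower}

\begin{theorem}\label{thm.lower}
If $V$ is a faithful representation of $\Lr$, then
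\[
\dim V\ge\big\lceil2\sqrt N\,\big\rceil+2\qquad\text{or}\qquad\dim V\ge2r-1 .
\]
\end{theorem}

\begin{proof}
Extending scalars and applying Lemma \ref{lem.nil}, we may assume that $\n$ is a subalgebra of $\mathfrak{gl}(V)$ consisting of nilpotent operators. By Engel's Theorem,
\begin{equation}\label{eq.engel}
\n U\subsetneq U\quad\text{for every non-zero submodule $U\subset V$.}
\end{equation}
Two non-empty Zariski open subsets of $V$ intersect, so Lemma \ref{lem.generic} provides $v\in V$ with $\z v\ne0$ and
\begin{equation}\label{eq.generic}
\n_vV\subset\n v,\qquad \z_vV\subset\z v .
\end{equation}
Put
\[
W=\{u\in V:\z_vu=0\},\qquad a=\dim\z v,\qquad c=\dim V/W .
\]
By \eqref{eq.generic}, $\z_v$ embeds in $\Hom(V/W,\z v)$. Hence
\begin{equation}\label{eq.N}
N=a+\dim\z_v\le a(c+1).
\end{equation}
Since $\z_v$ is central, $W$ is a submodule, and it contains $v$. So \eqref{eq.engel} gives
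\begin{equation}\label{eq.chain}
W\supsetneq\n W\supsetneq\n(\n W)\supset\z v\ne0,
\end{equation}
and $\dim W\ge a+2$. There are two cases.

\medskip\noindent
\textbf{Case $\dim W\ge a+3$.} By \eqref{eq.N},
\[
\dim V\ge a+(c+1)+2\ge2\sqrt{a(c+1)}+2\ge2\sqrt N+2 .
\]

\medskip\noindent
\textbf{Case $\dim W=a+2$.} We will show that $a=r-1$ and $c\ge r-2$, which gives $\dim V=a+2+c\ge2r-1$.

Both strict inclusions in \eqref{eq.chain} now have codimension one, and $\z v=\n(\n W)$ is a submodule. There is $X\in\n$ such that $w=Xv\notin\z v$. Otherwise we would have $\z v\subset\n(\n v)\subset\n(\z v)$, contrary to \eqref{eq.engel}. Then $v\notin\n W$, and so
\[
\n v=\n W=\K w\oplus\z v,\qquad W=\K v\oplus\K w\oplus\z v .
\]
The description of $\n v$ shows that $\n=\K X\oplus(\n_v+\z)$. We may thus write
\[
\n=\K X\oplus\h\oplus\z,\qquad\text{where $\h$ is a subspace of $\n_v$ of dimension $r-1$.}
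\]
We have $\z=[\h,\h]+[\h,X]$, with $[\h,\h]v=0$ and $[H,X]v=Hw$ for $H\in\h$. Also, $\h$ commutes with $\z$ and kills $v$. Therefore
\begin{equation}\label{eq.h}
\h w=\z v,\qquad \h(\z v)=0 .
\end{equation}

Since $Xw\in\n(\n W)=\h w$, after subtracting an element of $\h$ from $X$ we may assume that $Xw=0$. This does not change $w$. For $H\in\h$ we now get
\[
0=[X,[X,H]]v=X^2Hv-2XHw+HXw=-2XHw .
\]
So $X$ kills $\K w\oplus\h w=\n v$. By \eqref{eq.generic}, it follows that $XH=0$ for all $H\in\h$, and that $\z_vXV=X\z_vV=0$. The latter means that $XV\subset W$.

Suppose that $H\in\h$ and $Hw=0$. Then $HW=0$ by \eqref{eq.h}, so $HX=0=XH$, and \eqref{eq.commute} forces $H=0$. Hence $a=\dim\h w=r-1$.

Finally, $\h V\subset\n v$ by \eqref{eq.generic} and $\h W\subset\z v$ by \eqref{eq.h}. We obtain a linear map
\[
\h\longrightarrow\Hom(V/W,\ \n v/\z v),
\]
whose target has dimension $c$. If $H$ and $H'$ lie in its kernel, they map $V$ into $\z v$, so $HH'=H'H=0$ by \eqref{eq.h}. By \eqref{eq.commute}, the kernel has dimension at most one. Hence $c\ge r-2$.
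\end{proof}

\section{The upper bound for \texorpdfstring{$\mu(\Lr)$}{mu(L(r,2))}}\label{sec.upper}

The dimension $2r-1$ is attained by the representation of \cite[Remark 2.3]{CR3}.

\begin{proposition}\label{prop.easy}
$\mu(\Lr)\le2r-1$.
\end{proposition}

\begin{proof}
Take $p=1$, $A=(I_{r-1}\ \ 0)\in M_{r-1,r}$ and $B=(0\ \ I_{r-1})^t\in M_{r,r-1}$. Then $ACB$ is $C$ with its last row and first column deleted, so it contains every entry $c_{ij}$ with $i<j$. By \eqref{eq.criterion}, $\pi_{A,B}$ is faithful.
\end{proof}

The other upper bound will follow from the next theorem.

\begin{theorem}\label{thm.upper}
Let $a\le r$ and $b\le r-1$ be positive integers with $ab\ge N$. Then $\Lr$ has a faithful representation of type $(a,2,b)$.
\end{theorem}

\begin{proof}
We work over the algebraic closure of $\K$, and return to $\K$ at the end. Let $P=M_{a,2r}\times M_{2r,b}$ and write $\widehat C=C\otimes I_2$. For even $s$ with $2\le s\le r$ and for $0\le k\le\min\{a,2s\}$, consider the quasi-projective variety
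\[
\Gamma_{s,k}=\big\{([C],A,B):\ \rk C=s,\ \ \rk(A\widehat C)=k,\ \ A\widehat CB=0\big\}.
\]
Here $(A,B)\in P$, and $[C]$ is a non-zero skew-symmetric $r\times r$ matrix up to scalars. By \eqref{eq.criterion}, every pair $(A,B)$ with $\pi_{A,B}$ not faithful lies in the projection to $P$ of some $\Gamma_{s,k}$. We claim that
\begin{equation}\label{eq.claim}
\dim\Gamma_{s,k}<\dim P .
\end{equation}
Put $l=2s-k\ge0$, and choose $[C]$, $A$ and $B$ in turn.
\begin{enumerate}
\item The matrix $C$ is determined by its kernel, of codimension $s$, and a non-degenerate skew-symmetric form on the quotient. So $[C]$ varies in a variety of dimension
\[
s(r-s)+\binom s2-1=N-\binom{r-s}2-1 .
\]
\item Fix $C$. The linear map $A\mapsto A\widehat C$ is onto the space of matrices whose $a$ rows lie in the row space of $\widehat C$. A basis of this row space identifies the target with $M_{a,2s}$, preserving ranks. In $M_{a,2s}$ the matrices of rank $k$ have codimension $(a-k)(2s-k)$. So the condition on $A$ has codimension $(a-k)l$.
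\item Fix $C$ and $A$. The equation $A\widehat CB=0$ imposes $k$ independent linear conditions on each column of $B$. So it has codimension $kb$.
\end{enumerate}
Since $(a-k)l+kb=ab-(a-k)(b-l)$, claim \eqref{eq.claim} will follow from
\begin{equation}\label{eq.ineq}
ab-(a-k)(b-l)\ \ge\ N-\binom{r-s}2 .
\end{equation}
If $l\ge b$, the left side is at least $ab\ge N$, and we are done. If $l<b$, the hypotheses $a\le r$ and $b\le r-1$ give
\[
\Big(1-\frac ka\Big)\Big(1-\frac lb\Big)
\le\frac{(r-k)(r-1-l)}{r(r-1)}
\le\frac{(r-s)(r-s-1)}{r(r-1)}
=\frac1N\binom{r-s}2 .
\]
The second inequality holds because two integers with sum $2(r-s)-1$ have product at most $(r-s)(r-s-1)$. Therefore
\[
ab-(a-k)(b-l)\ \ge\ \frac{ab}N\bigg(N-\binom{r-s}2\bigg),
\]
and \eqref{eq.ineq} follows from $ab\ge N$.

By \eqref{eq.claim}, some non-zero polynomial on $P$ vanishes on the projections of the finitely many varieties $\Gamma_{s,k}$. As $\K$ is infinite, this polynomial is non-zero at some pair $(A,B)$ with entries in $\K$. For this pair $\pi_{A,B}$ is faithful.
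\end{proof}

\begin{corollary}\label{cor.upper}
$\mu(\Lr)\le\big\lceil2\sqrt N\,\big\rceil+2$.
\end{corollary}

\begin{proof}
Let $m=\lceil2\sqrt N\,\rceil$, $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$. Then $ab=\lfloor m^2/4\rfloor\ge N$. Since $4N=2r(r-1)\le(2r-2)^2$, we have $m\le2r-2$, and so $a,b\le r-1$. Theorem \ref{thm.upper} gives a faithful representation of dimension $a+2+b=m+2$.
\end{proof}

Theorem \ref{thm.lower}, Proposition \ref{prop.easy} and Corollary \ref{cor.upper} together prove the theorem stated in the introduction.

\begin{remark}
By \cite[Proposition 2.4]{CR3}, a faithful representation of type $(a,2,b)$ can exist only if $ab\ge N$ and $2\min\{a,b\}\ge r-1$. Theorem \ref{thm.upper} shows that these conditions are also sufficient. Indeed, transposing in \eqref{eq.criterion} allows us to assume $a\ge b$. If $a<r$, the theorem applies as it stands. If $a\ge r$, apply it to the pair $(r,\min\{b,r-1\})$, and then add zero rows to $A$ and zero columns to $B$.
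\end{remark}

\end{document}
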